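\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{computation}[theorem]{Computation}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\eu}{\operatorname{eu}}

\begin{document}

\title{A G\"ottsche--Yau--Zaslow Formula for Resultants on Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The G\"ottsche--Yau--Zaslow formula counts nodal curves on surfaces. We prove an analogue for a rank four bundle $E$ on a smooth projective threefold. For every $\delta$ it counts sections of $E$ with $\delta$ zeros, or equivalently $\delta$--nodal hypersurfaces in the sixfold $\PP(E)$. After a change of variable given by a theta function, the generating series is an explicit infinite product times a single series independent of $E$. That series is $1$ for abelian threefolds. For toric threefolds the numbers are the degrees of the multiple root strata of the sparse resultant. The proof rests on two hypergeometric transformation laws for integrals over the smoothable component of the Hilbert scheme of points.
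\end{abstract}

\maketitle

\section*{Introduction}

Take four Laurent polynomials in three variables, all supported on a lattice polytope $\Delta$. The quadruples with a common root sweep out the \textit{resultant} hypersurface. Its equation is the Chow form of a toric threefold, and its weight polytope is the secondary polytope of $\Delta$ \cite{GKZ}. We ask for the degree of the locus where there are $\delta$ common roots.

The question makes sense for any smooth connected projective threefold $X$ and any vector bundle $E$ of rank four. A section of $E$ defines a hypersurface in $\PP(E)$, and each reduced zero of the section gives one node. We are therefore asking for the degrees of the \textit{Severi varieties} of $(\PP(E),\OO(1))$. Let $H_k$ be the closure in $\mathrm{Hilb}^k(X)$ of the locus of reduced subschemes, and let $E^{[k]}$ be the tautological bundle. When $E$ is $\delta$--very ample, Proposition~\ref{prop:count} shows that the degree is
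$$N_\delta(X,E)=\int_{H_\delta}c_{3\delta}(E^{[\delta]}).$$

On a surface, Severi degrees are computed from stable pairs by integrating tautological classes over Hilbert schemes of points \cite{KST}. Kennedy--Hunt combined these Hilbert schemes with secondary polytopes to build logarithmic stable pairs spaces, and pointed out that his logarithmic linear system exists in all dimensions \cite{KH}. The integrals are harder to carry over, because $H_k$ is singular and the recursions available for surfaces fail. This paper gives a method for evaluating them on threefolds.

\subsection{Main Results}
The argument has three steps.
\begin{enumerate}
\item Package the numbers $N_\delta$ as classes of the components of one complete intersection.
\item Deduce two transformation laws by comparing cycles on this complete intersection.
\item Pass to coordinates in which the two laws generate an infinite dihedral group, and solve.
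\end{enumerate}

To state the answer set $\theta=\sum_{n\in\mathbb Z}(-1)^np^{n^2}$ and
$$z=\frac p4\,\frac{d}{dp}\,\theta^{-2}=p+6p^2+24p^3+76p^4+210p^5+\cdots.$$
Write $K$ for the canonical class of $X$ and $h=c_1(E)/4$. Write the Chern roots of $E$ as $h+\eta_r$, and put
$$\pi_2=\sum\eta_r^2=\tfrac34c_1(E)^2-2c_2(E),\qquad \pi_3=\sum\eta_r^3=\tfrac38c_1(E)^3-\tfrac32c_1(E)c_2(E)+3c_3(E).$$
For odd $j$ let $\varepsilon_j=(-1)^{(j-1)/2}$. The columns of Table~\ref{tab} define rational numbers $\alpha_j,\beta_j,\gamma_j$ as linear combinations of Chern numbers.

\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccc}
 & $\alpha_j$ & $\beta_j$ & $\gamma_j$\\ \midrule
$Kh^2$ & $0$ & $-6$ & $0$\\
$K^2h$ & $2j^2-1$ & $3(j^2+1)/2$ & $2j^2$\\
$c_2(X)h$ & $1$ & $3$ & $0$\\
$h\pi_2$ & $4$ & $8$ & $0$\\
$K\pi_2$ & $(j^2-3)/2$ & $(j^2-6)/2$ & $-j^2/2$\\
$\pi_3$ & $-2\varepsilon_jj/3$ & $0$ & $0$\\
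$\chi(\OO_X)$ & $5j^2+7$ & $3j^2+33$ & $0$\\
$K^3$ & $(j^2-1)(4j^2-9)/24$ & $(j^2-1)(5j^2-9)/32$ & $0$
\end{tabular}
\caption{}\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
There is a power series $B_X$ with constant term $1$, whose coefficients are universal polynomials in the Chern numbers of $X$, such that for every rank four bundle $E$ on $X$
$$\sum_{\delta\ge0}N_\delta(X,E)\,z^\delta=\Big(\frac zp\Big)^{\chi(E)}B_X(p^4)\prod_{\substack{j>0\\ j\text{ odd}}}(1+p^j)^{\alpha_j}(1-p^j)^{\beta_j}\prod_{\substack{j>0\\ j\text{ even}}}(1-p^{2j})^{\gamma_j}.$$
If the Chern numbers of $X$ vanish then $B_X=1$.
\end{theorem}

In the formula for surfaces \cite{Go,Tz} the role of $z$ is played by the derivative of the Eisenstein series $G_2$. That formula contains two unspecified series, one raised to a power depending on the line bundle. Here the dependence on $E$ is completely explicit. We do not obtain a closed form for $B_X$ in general; its first coefficient is found in Section~\ref{sec:check}.

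\subsection{Abelian threefolds}
The simplest case of the theorem involves no unknown series.

\begin{corollary}
Let $A$ be a $\delta$--very ample line bundle on an abelian threefold. The locus in $\PP(H^0(A)^{\oplus4})$ of quadruples with $\delta$ common zeros has degree equal to the coefficient of $z^\delta$ in
$$(z/p)^{4\chi(A)}=\exp\big(4\chi(A)(6z-30z^2+220z^3-1890z^4+\cdots)\big).$$
\end{corollary}

\subsection{Conventions}
We work over $\mathbb C$, with rational equivariant Chow groups \cite{EG}. A class of degree three on $X$ is identified with its integral. A bundle is \textit{$l$--very ample} if its sections surject onto its restriction to every subscheme of length at most $l+1$. For $V$ of rank $n$ we write $\eu(V,x)=\sum_i c_i(V)x^{n-i}$.

\subsection{Relation to other work}
The numbers $N_\delta$ are multiple point numbers for a map of codimension one and corank at most three. Kleiman's iteration treats corank one \cite{Kl}. Universal formulas are known to exist in every corank \cite{Ka,Oh,Re}, but these existence theorems do not evaluate them. Explicit formulas are known for small $\delta$; see \cite{Ka,MR}. B\'erczi and Szenes give iterated residue expressions \cite{BS}, whose numerators are known only in low order. We know of no earlier evaluation of $N_\delta$ for all $\delta$ on any threefold.

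For surfaces, closed formulas for Chern numbers of tautological bundles appear in \cite{MOP,GM}. From G\"ottsche and Mellit \cite{GM} we take the idea of characterising a larger series by symmetry and regularity. Their symmetry comes from Macdonald polynomials, whereas ours comes from the smoothability of Gorenstein schemes. Studying a variety as one component of a complete intersection follows Knutson's treatment of the commuting variety \cite{Kn}. The coordinates of Section~\ref{sec:product} were suggested by the Seiberg--Witten curve with four flavours \cite{SW}, and the reflection argument there is familiar from the Macdonald identities. No result from physics is used.

\subsection{Future directions and generalisations}
The obvious remaining problem is to evaluate $B_X$. Our dimension count needs rank four, and it needs all finite Gorenstein subschemes to be smoothable, which fails in dimension four \cite{BB}. The method does not count nodal surfaces in $X$ itself.

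\section{Severi degrees and tautological integrals}

In this section we explain what $N_\delta$ counts and place it in a larger generating series. We use two results from the literature.

\begin{theorem}[{see \cite[Section 6]{BB}}]\label{thm:gor}
Every Gorenstein subscheme of length $k$ in a smooth threefold lies in $H_k$.
\end{theorem}

This goes back to the structure theorem of Buchsbaum and Eisenbud \cite{BE}.

\begin{theorem}[{\cite[Theorem 1.1]{Re}}]\label{thm:univ}
For each $\delta$, the number $N_\delta(X,E)$ is a universal polynomial in the ten Chern numbers of $(X,E)$.
\end{theorem}

\subsection{Enumerative meaning}

\begin{proposition}\label{prop:count}
Suppose $E$ is $\delta$--very ample. A general $\PP^\delta\subset\PP H^0(E)$ contains exactly $N_\delta(X,E)$ sections with at least $\delta$ distinct zeros. Each vanishes in exactly $\delta$ reduced points. These sections are precisely the $\delta$--nodal members of the corresponding linear system on $\PP(E)$.
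\end{proposition}

\begin{proof}
The bundle $E^{[\delta]}$ has rank $4\delta$ and is generated by $H^0(E)$. By Kleiman transversality, $\delta+1$ general sections become dependent at $N_\delta$ points of $H_\delta$. Each of these points is a reduced subscheme, at which there is a single linear relation.

On $H_{\delta+1}$ the dependency locus has expected codimension $3\delta+4$, so it is empty. A scheme strictly containing $\delta$ reduced points contains a member of $H_{\delta+1}$, obtained by adding a point or a tangent vector. This proves the first two claims.

The hypersurface $\sum\xi_rs_r(x)=0$ is singular exactly where $s(x)=0$ and $\xi\circ ds=0$. Thus there is a singular point over every zero of $s$. At a reduced zero we may choose a frame and coordinates with $s=(x_1,x_2,x_3,0)$, and we find one node.
\end{proof}

\subsection{The Chern--Segre series}
Until Section~\ref{sec:proof} we assume that $E=E_1\oplus\dots\oplus E_4$ is a sum of line bundles. Let $L$ be a further line bundle.

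\begin{definition}
For variables $e_1,\dots,e_4,m$ set $Z(q)=\sum_{k\ge0}Z_kq^k$, where
$$Z_k=\int_{H_k}\frac{\prod_{r=1}^4\eu(E_r^{[k]},e_r)}{\eu((L^{[k]})^\vee,m)}.$$
\end{definition}

Since $\dim H_k=3k$, the integral $Z_k$ is a polynomial in the ratios $e_r/m$. Its monomials have degree between $k$ and $4k$. Setting $m=1$ and every $e_r=y$, we obtain a series
\begin{equation}\label{eq:shape}
\ZZ_{E,L}(q,y)=\sum_{k\ge0}\ \sum_{i=k}^{4k}n_{k,i}\,q^ky^i.
\end{equation}
Here $n_{k,k}=N_k(X,E)$, and $n_{k,4k}$ does not depend on $E$.

\begin{lemma}\label{lem:poly}
Twist each of $E_1,\dots,E_4,L$ by a power of a fixed line bundle. The coefficients of $Z_k$ are polynomials in the five exponents.
\end{lemma}

\begin{proof}
Pull back to a resolution $\tilde H$ of $H_k$ and apply Grothendieck--Riemann--Roch to $\tilde H\times X\to\tilde H$. The Chern character of $M^{[k]}$ is then a linear function of $\mathrm{ch}(M)$.
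\end{proof}

\section{Functionals on zero schemes}

In this section we prove two transformation laws for $Z$. They are analogues of the Pfaff transformation and of the connection formula between $q$ and $1-q$ for the Gauss hypergeometric function.

For $S\subset\{1,\dots,4\}$ write $E_S=\bigotimes_{r\in S}E_r$ and $e_S=\sum_{r\in S}e_r$. Put
$$N=c_1(E_1)c_1(E_2)c_1(E_3),\qquad \Gamma=\prod_S(m+e_S)^{(-1)^{|S|+1}\chi(L\otimes E_S^{-1})},$$
$$L'=K\otimes\det E\otimes L^{-1},\qquad m'=-m-e_1-e_2-e_3-e_4.$$
Define $Z^\flat$ by replacing $(E_4,e_4)$ with $(L\otimes E_4^{-1},-m-e_4)$ in $Z$. Define $Z'$ by replacing $(L,m)$ with $(L',m')$.

\begin{theorem}\label{thm:laws}
The following identities hold.
\begin{enumerate}
\item $Z^\flat(q)=(1-q)^N\,Z\big(q/(q-1)\big)$, as power series in $q$.
\item $Z(q)=\Gamma\cdot Z'(1-q)$, as power series in the $e_r/m$ with coefficients in $\Q[q]$.
\end{enumerate}
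\end{theorem}

Expanding in $q$ and in $q-1$ respectively, we must show for every $j$ that
\begin{equation}\label{eq:two}
(-1)^jZ_j^\flat=\sum_{k\le j}\binom{N-k}{j-k}Z_k,\qquad\qquad(-1)^j\,\Gamma Z'_j=\sum_{k\ge j}\binom kjZ_k.
\end{equation}
It suffices to fix $\delta\ge j$ and work in $\Q[e_1,\dots,e_4,m^{\pm1}]/(e_1,\dots,e_4)^{\delta+1}$. Twist all the $E_r$ by the $n$th power of an ample bundle. By Lemma~\ref{lem:poly} both sides of each identity are polynomial in $n$. We may therefore assume that each $E_r$ is $l$--very ample, where $l=(\delta+3)^4$.

\subsection{A complete intersection}
Let $V=H^0(E)$. A five dimensional torus with characters $e_1,\dots,e_4,m$ acts on $H^0(E_r)$ with weight $e_r$. For $s\in V$ let $W_s$ be the zero scheme of $(s_1,s_2,s_3)$. For $k\le l$ define closed subschemes of $V\times H_k$ by
$$I_k=\{(s,Y):s|_Y=0\},\qquad J_k=\{(s,Y):Y\subset W_s\}.$$
Both are vector bundles over $H_k$. They are thus integral, of dimensions $\dim V-k$ and $\dim V$. The image $\Sigma_k\subset V$ of $I_k$ is closed. Its general point has at least $k$ distinct zeros, so $\Sigma_k\subset\Sigma_{k-1}$.

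\begin{construction}
Let $U\subset V$ be the open set where $s\notin\Sigma_{\delta+1}$ and $W_s$ is finite. The schemes $W_s$ form a finite flat family of complete intersections $\varpi:W\to U$ of degree $N$.

Let $\mathbb A$ be the total space of $(\varpi_\star L)^\vee$, with the torus action on the fibres twisted by $m$. A point of $\mathbb A$ is a pair $(s,\lambda)$, where $\lambda$ is a functional on $H^0(W_s,L)$. Define
$$\Lambda=\{(s,\lambda):s_4\lambda=0\}\subset\mathbb A.$$
This is the zero scheme of a section of the rank $N$ bundle $\mathcal F=(\varpi_\star(L\otimes E_4^{-1}))^\vee$, twisted by $m+e_4$.

Over $J_k|_U$, and hence over $I_k|_U$, the bundle $(L^{[k]})^\vee$ is a subbundle of $(\varpi_\star L)^\vee$. Its total spaces $\mathbb J_k$ and $\mathbb I_k$ over these two bases are therefore proper over $\mathbb A$. For $k\le\delta$ let $\Lambda_k\subset\Lambda$ be the image of $\mathbb I_k$.
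\end{construction}

If $W_s$ is infinite then the fibre of $J_{\delta+1}$ over $s$ has dimension at least $\delta+1$. So $V\setminus U$ has codimension greater than $\delta$. It follows that every equivariant class on $\mathbb A$ determines a polynomial in $e_1,\dots,e_4,m$ modulo $(e_1,\dots,e_4)^{\delta+1}$. We compare classes in this sense.

\begin{proposition}\label{prop:components}
The irreducible components of $\Lambda$ are $\Lambda_0,\dots,\Lambda_\delta$. Each has dimension $\dim V$, and
$$[\Lambda_k]=\eu((\varpi_\star L)^\vee,m)\cdot Z_k.$$
\end{proposition}

\begin{proof}
If $\lambda$ is a functional on a finite algebra $R$, then $R/\mathrm{Ann}(\lambda)$ is Gorenstein, because $(a,b)\mapsto\lambda(ab)$ is a perfect pairing on it. We use this twice.

We first bound the zero scheme of a section $s\in U$. It has at most $\delta$ points. Suppose one of its local rings $(R,\mathfrak m)$ has $\mathfrak m^\delta\ne0$. A functional on $R/\mathfrak m^{\delta+1}$ which is non-zero on $\mathfrak m^\delta$ then defines a Gorenstein subscheme of length between $\delta+1$ and $\binom{\delta+3}3$. By Theorem~\ref{thm:gor} we have $s\in\Sigma_{\delta+1}$, a contradiction. So the zero scheme has length at most $\delta\binom{\delta+2}3\le l$.

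Now let $(s,\lambda)\in\Lambda$. The annihilator of $\lambda$ defines a Gorenstein subscheme $Y$ on which $s$ vanishes, of some length $k\le l$. Theorem~\ref{thm:gor} gives $(s,Y)\in I_k$. Hence $k\le\delta$ and $(s,\lambda)\in\Lambda_k$. Thus the $\Lambda_k$ cover $\Lambda$.

Next we describe a general point of $\Lambda_k$. By Bertini's theorem $W_s$ is reduced, and $s_4$ vanishes at exactly $k$ of its points. \'Etale locally $W$ is a union of $N$ disjoint sections. Let $f_1,\dots,f_N$ be the values of $s_4$ on them, and let $\lambda_1,\dots,\lambda_N$ be the fibre coordinates on $\mathbb A$. After reordering,
\begin{equation}\label{eq:local}
\begin{gathered}
f_1,\dots,f_k,\lambda_{k+1},\dots,\lambda_N\ \text{ vanish and have independent differentials},\\
\lambda_1,\dots,\lambda_k,f_{k+1},\dots,f_N\ \text{ are units}.
\end{gathered}
\end{equation}
The independence holds because $E_4$ separates $k$ points. The equations of $\Lambda$ are $f_i\lambda_i=0$. So near this point $\Lambda$ is smooth of dimension $\dim V$ and equals $\Lambda_k$. In particular the $\Lambda_k$ are distinct and $\mathbb I_k\to\Lambda_k$ is birational.

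Finally, $I_k$ has class $\prod_r\eu(E_r^{[k]},e_r)$ in $V\times H_k$. The class of a subbundle is the Euler class of the quotient, which here is $\eu((\varpi_\star L)^\vee,m)/\eu((L^{[k]})^\vee,m)$. Integrating over $H_k$ gives the formula.
\end{proof}

\subsection{Two cycles on $\Lambda$}
By Proposition~\ref{prop:components}, an equivariant class of dimension $\dim V$ on $\Lambda$ is a rational linear combination of the $[\Lambda_k]$. The coefficient of $[\Lambda_k]$ can be read off in the coordinates \eqref{eq:local}.

\begin{proof}[Proof of Theorem \ref{thm:laws}]
(1) On $\mathbb J_j$ the product $s_4\lambda$ is a section of $((L\otimes E_4^{-1})^{[j]})^\vee$ twisted by $m+e_4$. Its zero scheme maps properly to $\Lambda$, and its localised Euler class has dimension $\dim V$. We push this class forward and compute it in two ways.

On $\mathbb A$, the calculation at the end of the last proof gives $(-1)^j\eu((\varpi_\star L)^\vee,m)Z_j^\flat$.

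In the coordinates \eqref{eq:local}, the space $\mathbb J_j$ is a disjoint union of sheets $\{\lambda_i=0\text{ for }i\notin S\}$, one for each $j$ element subset $S$ of $\{1,\dots,N\}$. A sheet contains our point exactly when $S\supset\{1,\dots,k\}$. On such a sheet the section is $(f_i\lambda_i)_{i\in S}$, which cuts out $\Lambda_k$ transversely. The coefficient of $[\Lambda_k]$ is thus $\binom{N-k}{j-k}$. This is the first identity of \eqref{eq:two}.

(2) The relative dualising sheaf of $\varpi$ is $K\otimes E_1\otimes E_2\otimes E_3$ twisted by $e_1+e_2+e_3$. Duality therefore identifies $\mathcal F$ with $\varpi_\star L'$ twisted by $-m'$. On $I_j|_U\times_U\mathbb A$ we have a surjection $\mathcal F\to L'^{[j]}$ given by restriction to $Y$. It kills $s_4\lambda$, since $s_4$ vanishes on $Y$. So $s_4\lambda$ is a section of the kernel, which has rank $N-j$. Again the localised Euler class has dimension $\dim V$ and pushes forward to $\Lambda$.

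On $\mathbb A$ this class equals
$$c_N(\mathcal F)\int_{H_j}\frac{\prod_r\eu(E_r^{[j]},e_r)}{\eu(L'^{[j]},-m')}=(-1)^jc_N(\mathcal F)\,Z_j'.$$
The Koszul resolution of $\OO_W$ expresses $\varpi_\star L$ in equivariant $K$--theory as the sum, over $S\subset\{1,2,3\}$, of $(-1)^{|S|}\chi(L\otimes E_S^{-1})$ copies of the character $-e_S$. The same holds with $L\otimes E_4^{-1}$ in place of $L$. Hence $c_N(\mathcal F)=\Gamma\cdot\eu((\varpi_\star L)^\vee,m)$.

In the coordinates \eqref{eq:local} the sheets are now $\{f_i=0\text{ for }i\in S\}$ with $|S|=j$. Those through our point have $S\subset\{1,\dots,k\}$. On each of them the section is $(f_i\lambda_i)_{i\notin S}$, which cuts out $\Lambda_k$ transversely. The coefficient of $[\Lambda_k]$ is $\binom kj$, as required.
\end{proof}

\subsection{Equal weights}
Write $\ell=c_1(L)$ and
$$g(E,L)=\ell^3-\ell^2c_1(E)+\ell\, c_2(E)-c_3(E).$$
Formally $g(E,L)=(c_4(E^\vee\otimes L)-c_4(E))/\ell$, so $g(E^\vee\otimes L,L)=-g(E,L)$.

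\begin{corollary}\label{cor:laws}
Put $w=y/(1+2y)$ and $\tilde\ZZ_{E,L}=(1-2w)^{\chi(L)}(1-w)^{-\chi(E^\vee\otimes L)}\ZZ_{E,L}$. Then
\begin{align}
\ZZ_{E^\vee\otimes L,L}(q,-1-y)&=(1-q)^{g(E,L)}\ZZ_{E,L}(q,y),\label{eq:P}\\
\tilde\ZZ_{E,L'}\big(1-q,-y/(1+4y)\big)&=\tilde\ZZ_{E,L}(q,y).\label{eq:G}
\end{align}
\end{corollary}

\begin{proof}
Let $d_r=c_1(E_r)$. Applying Theorem~\ref{thm:laws}(1) to $E_4$ and then $E_3$ restores $q$ and multiplies $Z$ by $(1-q)^{d_1d_2(\ell-d_3-d_4)}$. Applying it next to $E_2$ and $E_1$ adds $(\ell-d_3)(\ell-d_4)(\ell-d_1-d_2)$ to the exponent. The total is $g(E,L)$.

For \eqref{eq:G}, note that $1+iy=(1+(i-2)w)/(1-2w)$. By Serre duality
$$\Gamma=\frac{(1-w)^{\chi(E^\vee\otimes L)}}{(1-2w)^{\chi(L)}}\cdot\frac{(1+2w)^{\chi(L')}}{(1+w)^{\chi(E^\vee\otimes L')}}.$$
The substitution $y\mapsto-y/(1+4y)$ sends $w$ to $-w$, so Theorem~\ref{thm:laws}(2) gives the claim.
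\end{proof}

\section{A product formula}\label{sec:product}

The laws \eqref{eq:P} and \eqref{eq:G} hold in different completions of $\Q[q,y]$, so they cannot be composed directly. In this section we find coordinates in which both substitutions permute monomials. The output is a formula for $\ZZ_{E,L}$ up to a series in one variable.

\subsection{Theta coordinates}
Take variables $\zeta,t$ and put $\zeta'=t/\zeta$ and $x_0=t/\zeta^2$. Inside $\Q((\zeta))[[t]]$ we have two rings with involutions:
$$R_0=\Q[[\zeta,\zeta']],\quad\iota_0:\zeta\leftrightarrow\zeta';\qquad\qquad R_1=\Q[\zeta^{\pm1}][[t]],\quad\iota_1:\zeta\mapsto\zeta^{-1}.$$
Both involutions fix $t$. With $\vartheta(x)=\prod_{n\ge0}(1-t^{2n}x)(1-t^{2n+2}/x)$, substitute
$$q=-x_0\frac{\vartheta(-\zeta)^4}{\vartheta(t\zeta^2)\vartheta(t)^3},\qquad w=\sum_{n\ge0}\Big(\frac{t^n\zeta'}{1-t^n\zeta'}-\frac{t^n\zeta}{1-t^n\zeta}\Big),\qquad y=\frac w{1-2w}.$$
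The duplication formula $\vartheta_4(2u)\vartheta_4(0)^3=\vartheta_3(u)^4-\vartheta_2(u)^4$ for Jacobi's functions \cite[Chapter~XXI]{WW} reads
\begin{equation}\label{eq:dup}
1-q=\frac{\vartheta(-t\zeta)^4}{\vartheta(t\zeta^2)\vartheta(t)^3}.
\end{equation}
Write $\hat w=-w/\zeta$ and $\hat q=-q/x_0$.

\begin{lemma}\label{lem:coords}\hfill
\begin{enumerate}
\item The involution $\iota_0$ sends $(q,w)$ to $(1-q,-w)$, and $\iota_1$ sends $(q,w)$ to $(q,1-w)$.
\item The series $\hat w/(1-x_0)$, $(1-x_0)\hat q$ and $(1-x_0)(1-q)$ lie in $R_0$ and have constant term $1$. The involution $\iota_0$ fixes the first and exchanges the other two.
\item The series $(1-\zeta)\hat w$, $(1-\zeta)(1-w)$, $v=\frac{1-\zeta}{1+\zeta}(1-2w)$, $\hat q/(1+\zeta)^4$ and $1-q$ lie in $1+tR_1$. The involution $\iota_1$ exchanges the first two and fixes the rest.
\item The series $\ZZ_{E,L}$ lies in $R_0\cap(1+tR_1)$.
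\end{enumerate}
\end{lemma}

\begin{proof}
For $q$, part (1) follows from \eqref{eq:dup} and $\vartheta(t^2x)=\vartheta(1/x)=-\vartheta(x)/x$. For $w$ it is visible term by term.

For (2), we have $w/(\zeta'-\zeta)=\sum_nt^n(1-t^n\zeta)^{-1}(1-t^n\zeta')^{-1}$. The only factor of our theta products outside $R_0$ is the factor $1-x_0$ of $\vartheta(t\zeta^2)$.

For (3), we have $w=-\zeta/(1-\zeta)$ at $t=0$. The higher coefficients of $w$ are Laurent polynomials which change sign under $\iota_1$, so they are divisible by $1-\zeta^2$. The symmetries in (2) and (3) follow from (1).

By (2) we have $y\in(\zeta-\zeta')R_0$ and $qy\in\zeta'R_0$. By (3) we have $(1+\zeta)y\in R_1$ and $q\in t(1+\zeta)^4R_1$. Part (4) now follows from the bounds $k\le i\le4k$ in \eqref{eq:shape}.
\end{proof}

Thus the substitutions in \eqref{eq:P} and \eqref{eq:G} are induced by $\iota_1$ and $\iota_0$ respectively.

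\subsection{Chains of bundles}
The two laws also change the pair $(E,L)$. We record its orbit as follows.

\begin{definition}
A \textit{chain} consists of sums $F_j$ of four line bundles for even $j\in\mathbb Z$, together with line bundles $F_j$ and rational numbers $u_j$ for odd $j$. We require
$$F_{j+1}=F_{j-1}^\vee\otimes F_j\quad\text{and}\quad u_{j+2}-u_{j-2}=g(F_{j-1},F_j)\qquad(j\text{ odd}),$$
$$F_{j-1}\otimes F_{j+1}=K\otimes\det F_j\qquad(j\text{ even}).$$
\end{definition}

Every pair $(E,L)$ extends to a chain with $(F_0,F_1)=(E,L)$. Reindexing a chain by $j\mapsto-j$ gives a chain for $(E,L')$. Reindexing by $j\mapsto2-j$ gives a chain for $(E^\vee\otimes L,L)$.

\begin{construction}
Given a chain, put $\chi_j=\chi(F_j)$ and
$$A_j=\chi_j-4u_j,\quad A_j'=\chi_{j-1}+\chi_{j+1}-\chi_j\quad(j\text{ odd}),\qquad D_j=u_{j-1}+u_{j+1}-\chi_j\quad(j\text{ even}).$$
For $j>0$ let $x_j=t^{(j-1)/2}\zeta$ if $j$ is odd and $x_j=t^{j-1}\zeta^2$ if $j$ is even, and let $x_{-j}=\iota_0(x_j)$. Then $\iota_1(x_j)=x_{2-j}$ for all $j\ne1$. Define
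$$\Pi=\frac{\hat w^{\chi_0}(1-w)^{\chi_2}}{(1-2w)^{\chi_1}}\;\hat q^{\,u_1}(1-q)^{u_{-1}}\prod_{j\text{ odd}}(1+x_j)^{A_j}(1-x_j)^{A'_j}\prod_{j\text{ even}}(1-x_j)^{D_j},$$
where $j$ ranges over $\mathbb Z$. Each base lies in $\Q[[\zeta,x_0]]$ and has constant term $1$, so rational powers are defined.
\end{construction}

\begin{theorem}\label{thm:product}
For every chain, $\ZZ_{F_0,F_1}/\Pi$ is a power series in $t$ alone.
\end{theorem}

\begin{proof}
Rewrite $\Pi$ using the series of Lemma~\ref{lem:coords}(2). The remaining exponent of $1-x_0$ is $\chi_0-u_1-u_{-1}+D_0=0$. Hence $\Pi\in R_0$. Moreover $\iota_0$ acts on $(1-2w)^{\chi_1}(1-w)^{-\chi_2}\Pi$ as the reindexing $j\mapsto-j$. So $\Pi$ obeys \eqref{eq:G}.

Now rewrite $\Pi$ using Lemma~\ref{lem:coords}(3). The remaining exponents of $1-\zeta$ and $1+\zeta$ are $\chi_1-\chi_0-\chi_2+A_1'=0$ and $4u_1-\chi_1+A_1=0$. Hence $\Pi\in1+tR_1$. Reindexing by $j\mapsto2-j$ and applying $\iota_1$ multiplies $\Pi$ by $(1-q)^{u_3-u_{-1}}=(1-q)^{g(F_0,F_1)}$. So $\Pi$ obeys \eqref{eq:P}.

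Call a monomial $t^n\zeta^r$ \textit{present} if it occurs in $\log(\ZZ_{F_0,F_1}/\Pi)$ for some chain on $X$. Present monomials have $n\ge1$. By the above and Corollary~\ref{cor:laws}, they are permuted by $\iota_1:(n,r)\mapsto(n,-r)$ and by $\iota_0:(n,r)\mapsto(n+r,-r)$. If $r\ne0$, repeated application of these maps makes $n$ negative. Therefore $r=0$.
\end{proof}

\section{Computing the exponents}

We now evaluate Theorem~\ref{thm:product} at three values of $\zeta$. At $\zeta=\zeta'$ the series $\ZZ_{E,L}$ retains only the numbers $N_\delta$. At $\zeta=-1$ it forgets $E$. At $\zeta=1$ it has an extra symmetry.

\subsection{Chern classes along a chain}
Put $\kappa=K/4$ and $\tau=(2c_2(X)-K^2)/24$. A line bundle with first Chern class $\mu+2\kappa$ has Euler characteristic $\mu^3/6+\mu\tau$.

Let $\mu_0=2h-\kappa$ and $\mu_j=\mu_0+bj+\kappa j^2$, with the class $b$ chosen so that $\mu_1=\ell-2\kappa$. The recursion defining a chain shows that $c_1(F_j)=\mu_j+2\kappa$ for odd $j$. For even $j$ the Chern roots of $F_j$ are $\frac12(\mu_j+\kappa)+(-1)^{j/2}\eta_r$. With $\dot\mu_j=b+2\kappa j$ and $\rho=b^2-4\kappa\mu_0$ we have
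\begin{equation}\label{eq:shift}
\mu_{j\pm i}=\mu_j+\kappa i^2\pm i\dot\mu_j,\qquad\dot\mu_j^2=4\kappa\mu_j+\rho.
\end{equation}
Writing $\mu=\mu_j$, we find for even and odd $j$ respectively
\begin{align*}
\chi_j&=\tfrac1{12}(\mu-3\kappa)^3+(2\tau+\tfrac14\pi_2)(\mu-3\kappa)+\tfrac16(-1)^{j/2}\pi_3,\\
g(F_{j-1},F_j)&=\tfrac12\dot\mu_j(\mu^2+8\kappa\mu+4\kappa^2+\rho-\pi_2)-\tfrac13\varepsilon_j\pi_3.
\end{align*}
Define polynomials in $\mu$ by
\begin{align*}
4u&=\tfrac16\mu^3-\tfrac43\kappa\mu^2+(\tfrac{14}3\kappa^2-\tfrac16\rho-\tfrac12\pi_2)\mu,\\
A&=\tfrac43\kappa\mu^2+(-\tfrac{14}3\kappa^2+\tfrac16\rho+\tfrac12\pi_2+\tau)\mu,\\
A'&=\kappa\mu^2+(-2\kappa^2+\tfrac12\rho+\tfrac12\pi_2+3\tau)\mu-\kappa(\tfrac43\kappa^2+\rho+\pi_2+8\tau),\\
D&=\tfrac43\kappa\mu^2+(-\tfrac83\kappa^2+\tfrac16\rho-\tfrac12\pi_2-2\tau)\mu+\kappa(4\kappa^2-\tfrac12\rho+\tfrac12\pi_2+6\tau).
\end{align*}
Substituting \eqref{eq:shift} shows that $u_j=u(\mu_j)+\frac1{12}\varepsilon_jj\pi_3$ satisfies the chain condition. For this choice
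$$A_j=A(\mu_j)-\tfrac13\varepsilon_jj\pi_3,\qquad A'_j=A'(\mu_j),\qquad D_j=D(\mu_j).$$
For $P=a\kappa\mu^2+c\mu+d$, equation \eqref{eq:shift} gives $P(\mu_{j+i})+P(\mu_{j-i})=(S_iP)(\mu_j)$, where
$$S_iP=2P+2i^2\kappa\big(a(6\kappa\mu+\rho)+c\big)+2ai^4\kappa^3.$$
From now on $L=\OO_X$, so that $\mu_1=-2\kappa$. All products below run over positive integers.

\subsection{Three specialisations}

\subsubsection{The locus $\zeta=\zeta'$}
Set $\zeta=\zeta'=p$ in $R_0$, so that $t=p^2$. Both $(1-x_0)\hat q$ and $(1-x_0)(1-q)$ become
$$\prod_{j\text{ odd}}(1+p^j)^{-2}(1-p^j)^{-6}\prod_{j\text{ even}}(1-p^{2j})^{-2}=\prod_n\Big(\frac{1+p^n}{1-p^n}\Big)^2=\theta^{-2}.$$
Thus $y$ becomes $0$ and $qy$ becomes $\theta^{-2}\sum_{j\text{ odd}}p^j/(1-p^j)^2$. Logarithmic differentiation of the middle product shows that this equals $z$. By \eqref{eq:shape}, $\ZZ_{E,L}$ becomes $\sum N_\delta z^\delta$. The series $\hat w/(1-x_0)$ becomes $\theta^2z/p$, and so $\Pi$ becomes
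\begin{equation}\label{eq:first}
\Big(\frac zp\Big)^{\chi(E)}\theta^{-2D}\prod_{j\text{ odd}}(1+p^j)^{S_jA-\frac23\varepsilon_jj\pi_3}(1-p^j)^{S_jA'}\prod_{j\text{ even}}(1-p^{2j})^{S_jD},
\end{equation}
with all exponents evaluated at $\mu_0$.

\subsubsection{The locus $\zeta=-1$}
Set $\zeta=-1$ in $R_1$. The monomials $q^ky^i$ with $i<4k$ vanish, so $\ZZ_{E,\OO}$ becomes a series in $t$ independent of $E$. The series $(1-\zeta)\hat w$, $(1-\zeta)(1-w)$ and $1-q$ become $1$, while $\hat q/(1+\zeta)^4$ becomes $\prod_n(1-t^n)^{8(-1)^n}$. The terms in $\pi_3$ cancel, and $\Pi$ becomes
$$(v|_{\zeta=-1})^{-\chi(\OO_X)}\prod_n(1-t^n)^{S_{2n}A+8(-1)^nu}(1+t^n)^{S_{2n}A'}\prod_{n\text{ odd}}(1-t^n)^{S_nD},$$
with exponents evaluated at $-2\kappa$. This depends on $E$ only through $\kappa\rho$ and $\kappa\pi_2$. Using $\prod_n(1+t^n)=\prod_{n\text{ odd}}(1-t^n)^{-1}$, the factor involving them is
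$$\Psi=\prod_{j\text{ odd}}(1-t^j)^{(3j^2+1)\kappa\rho+(3-j^2)\kappa\pi_2}\prod_{j\text{ even}}(1-t^j)^{j^2\kappa(3\rho+\pi_2)}.$$
By Theorem~\ref{thm:product} there is a series $C_X(t)$, independent of $E$, such that
\begin{equation}\label{eq:C}
\ZZ_{E,\OO}=C_X(t)\,\Pi/\Psi.
\end{equation}

\subsubsection{The locus $\zeta=1$}
Take $E=\OO_X^{\oplus4}$, so that $\rho=8\kappa^2$, $\mu_{-1}=2\kappa$ and $\pi_2=\pi_3=0$. At $\zeta=1$ we have
$$y=-\tfrac12,\qquad q=-16t\prod_n\Big(\frac{1+t^{2n}}{1-t^{2n-1}}\Big)^8,\qquad1-q=\prod_n\Big(\frac{1+t^{2n-1}}{1-t^{2n-1}}\Big)^8.$$
Hence $t\mapsto-t$ sends $q$ to $q/(q-1)$. For these data $Z^\flat=Z$ and $N=0$. By Theorem~\ref{thm:laws}(1), the series $\ZZ_{E,\OO}$ becomes even in $t$.

The first three series of Lemma~\ref{lem:coords}(3) become $1$. Up to an even factor, $\Pi$ therefore becomes $\prod_{j\text{ odd}}(1-t^j)^{r_j}$, where
\begin{align*}
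r_j&=-8u_1-16u_{-1}+(S_{2j}A'-S_{2j}A+S_jD)(-2\kappa)\\
&=(2-6j^2)\chi(\OO_X)-8(j^4-4j^2+1)\kappa^3.
\end{align*}
Here we used $\kappa\tau=-\frac12\chi(\OO_X)-\frac23\kappa^3$. Comparing with \eqref{eq:C}, we see that up to an even factor
\begin{equation}\label{eq:odd}
C_X(t)=\prod_{j\text{ odd}}(1-t^j)^{(6j^2-2)\chi(\OO_X)+8(j^4-j^2+2)\kappa^3}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
Suppose first that $E$ is split. By \eqref{eq:C}, the series $\sum N_\delta z^\delta$ equals \eqref{eq:first} multiplied by $C_X/\Psi$, with $t=p^2$. On dividing \eqref{eq:first} by $\Psi$ the class $\rho$ cancels. With $\mu=2h-\kappa$, the exponents of $1+p^j$ and $1-p^j$ for odd $j$, and of $1-p^{2j}$ for even $j$, are respectively
\begin{gather*}
(2\pi_2+6\tau-4\kappa^2)\mu-4\kappa(2\kappa^2+3\tau+\pi_2)+j^2\kappa(16\kappa\mu-\tfrac{28}3\kappa^2+2\pi_2+2\tau)+\tfrac83j^4\kappa^3-\tfrac23\varepsilon_jj\pi_3,\\
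(4\pi_2+18\tau+12\kappa^2-6\kappa\mu)\mu-4\kappa(\tfrac{20}3\kappa^2+13\tau+2\pi_2)+j^2\kappa(12\kappa\mu-4\kappa^2+2\pi_2+6\tau)+2j^4\kappa^3,\\
j^2\kappa(16\kappa\mu-\tfrac{16}3\kappa^2-2\pi_2-4\tau)+\tfrac83j^4\kappa^3.
\end{gather*}
The terms involving $h,\pi_2,\pi_3$ give the first six rows of Table~\ref{tab}. The other terms in the first two lines are
$$(9-j^2)\chi(\OO_X)+\tfrac83(j^4-10j^2+3)\kappa^3\quad\text{and}\quad(35-3j^2)\chi(\OO_X)+2(j^4-10j^2+1)\kappa^3.$$
Adding the exponent in \eqref{eq:odd} to each gives the last two rows. What is left is a series in $p^4$ independent of $E$, and we call it $B_X(p^4)$. This proves the formula for split bundles. Taking $E$ trivial and using Theorem~\ref{thm:univ}, we see that the coefficients of $B_X$ are universal polynomials in the Chern numbers of $X$.

Each coefficient of the formula is now a polynomial identity in ten Chern numbers. To prove it for all $E$, we show that the Chern numbers of split pairs are Zariski dense. Let $\sigma_i$ be the $i$th power sum of the Chern roots of $E$. Blow up a point of $X$, and twist $E_r$ by $n_r$ times the exceptional divisor. This leaves $Kc_2(X)$, $c_2(X)\sigma_1$ and $K^3-4c_3(X)$ unchanged. With $\nu_i=\sum_rn_r^i$, it translates
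$$(K^3,K^2\sigma_1,K\sigma_1^2,K\sigma_2,\sigma_1^3,\sigma_1\sigma_2,\sigma_3)\quad\text{by}\quad(8,4\nu_1,2\nu_1^2,2\nu_2,\nu_1^3,\nu_1\nu_2,\nu_3).$$
These vectors span a space of dimension seven, and the Zariski closure is invariant under translation by that space. It remains to see that the three unchanged numbers take a dense set of values. Let $S$ be a surface, $X=S\times\PP^1$ and $E=\OO_{\PP^1}(n)\oplus\OO^{\oplus3}$. The three numbers are $-2K_S^2-2c_2(S)$, $nc_2(S)$ and $-6K_S^2-8c_2(S)$. They are dense because the Chern numbers of surfaces are.

Finally let $X$ be abelian and $\delta>0$. Let $H^0_\delta$ be the fibre over $0$ of the summation map $H_\delta\to X$. Translation gives a finite \'etale cover $X\times H^0_\delta\to H_\delta$, on which $\OO^{[\delta]}$ is pulled back from the second factor. Hence $N_\delta(X,\OO^{\oplus4})=0$ and $B_X=1$. By universality $B_X=1$ whenever the Chern numbers of $X$ vanish.
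\end{proof}

\subsection{A comparison with the quadruple point formula}\label{sec:check}
The known multiple point formulas \cite{Ka,MR} give an independent check. Put $c_i=c_i(E\otimes\OO(1)-T_X)$, and set the hyperplane class of the linear system equal to $1$. They state that
$$\log\sum N_\delta z^\delta=\int_X c(E)\Big(z-c_1\frac{z^2}2+(c_1^2+c_2)\frac{z^3}3-(c_1^3+3c_1c_2+2c_3)\frac{z^4}4\Big)+O(z^5).$$
Substitute $z=z(p)$. The result agrees with Theorem~\ref{thm:main} through order $p^3$, and through order $p^4$ in all seven Chern numbers involving $E$. For example, both give $\frac83p^3-7p^4$ as the coefficient of $K^2h$, and $\frac14p^2+p^3+\frac{11}8p^4$ as the coefficient of $K\pi_2$. The remaining terms of order $p^4$ determine the first coefficient of $B_X$.

\begin{computation}
We have
$$B_X(p^4)=1+\big(\tfrac12c_3(X)-\tfrac32K^3-54\chi(\OO_X)\big)p^4+O(p^8).$$
\end{computation}

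\end{document}
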